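# Fermi Liquid Properties of Dilute ³He–⁴He Mixtures: Exact Results to First Order in the Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the effective mass and osmotic pressure of ³He in superfluid ⁴He, and the momentum-dependent part of the Fermi liquid interaction, through first order in the concentration $x$. No approximation is made for the correlations in the host. This is the lowest order at which retardation contributes.

At the physical mass ratio, all interaction constants except the scattering length cancel from one combination of effective mass and osmotic pressure. The resulting relation gives the zero-concentration mass $m_H$ with an error $O(x^{4/3})$.

We then derive sum rules that express the full ³He–³He scattering amplitude, to second order in the momenta, through properties of a single impurity. They hold through first order in the isotopic mass difference. For equal masses, the term of $m^*/m_H$ linear in $x$ is exactly $m_Hx/12m_4$. The first result is consistent with published data, while the mass expansion, truncated at first order, does not appear to be quantitative for helium.

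## I. INTRODUCTION

The two helium isotopes interact through the same potential, so that their mixtures are described by

$$H=-\sum_i\frac{\nabla_i^2}{2m_i}+\sum_{i<j}V(|\mathbf r_i-\mathbf r_j|),\qquad m_i\in\{m_3,m_4\}.\tag{1.1}$$

We set $\hbar=1$ and work at fixed ⁴He chemical potential $\mu_4$. The pure host has density $\rho$, pressure $P$ and sound velocity $c$. The ³He density is $\rho_3=k_F^3/3\pi^2$, and

$$x=\rho_3/\rho,\qquad \lambda=m_4/m_3-1 .\tag{1.2}$$

A single ³He atom occupies the volume $(1+\alpha)/\rho$ and has the spectrum

$$\epsilon(k)=E_0+\frac{k^2}{2m_H}\left[1-\gamma k^2+O(k^4)\right].\tag{1.3}$$

Experiments [1] measure the effective mass $m^*$ at finite $x$, so the hydrodynamic mass $m_H$ must be found by extrapolation. Krotscheck *et al.* [2] calculated $m^*(x)$ and the Landau parameter $F_0^a$ from hypernetted-chain interactions and a G0W self-energy. They found retardation to be important and proposed an extrapolation formula with four fitted coefficients. They also noted that retardation could not be included in their scattering equation. The recent extension of that method [3] treats a single impurity.

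Other work follows Bardeen, Baym and Pines (BBP) [4,5] in using model potentials [6]. The model-free expansion of Bashkin and Meyerovich [7], built on the scattering length $a$, determines $m^*$ through order $x^{2/3}$. Exact thermodynamic relations [8] concern the interaction at zero momentum. At order $x$ the momentum dependence of the interaction enters. This order is known for a Fermi gas in vacuum [9], but that calculation uses a Galilean invariance which the ³He component alone does not have.

Section II gives the general low-energy amplitude, and Sec. III derives from it the extrapolation formula (3.9). Section IV determines the constants of the amplitude, Eq. (4.10). To our knowledge both results are new. Section V contains applications.

We make the usual assumptions of low-energy theory. The only gapless excitations are phonons and impurity quasiparticles, and their Lagrangian has a gradient expansion with finite coefficients. In Sec. IV we also assume that derivatives with respect to the masses commute with the thermodynamic limit. Fermi liquid quantities refer to the degenerate normal state.

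## II. INTERACTION BETWEEN TWO ³He ATOMS

### A. Coupling to the Superfluid

We first recall the phonon coupling [4,5,10]. A superfluid phase $\theta$ implies a velocity $\mathbf v=\nabla\theta/m_4$ and shifts the local chemical potential by $-\dot\theta-m_4v^2/2$. By Galilean invariance, the impurity energy becomes $\epsilon(\mathbf k-m_3\mathbf v)+\mathbf k\cdot\mathbf v-m_3v^2/2$. Since $dE_0/d\mu_4=1+\alpha$, the term linear in $\theta$ is

$$\delta\epsilon=-(1+\alpha)\dot\theta+\left(1-\frac{m_3}{m_H}\right)\frac{\mathbf k\cdot\nabla\theta}{m_4}.$$

The substitution $\psi\to e^{i(1+\alpha)\theta}\psi$ for the quasiparticle field removes $\dot\theta$ from this coupling. With $\mathbf j=\mathrm{Im}\,\psi^\dagger\nabla\psi$, we obtain

$$\mathcal L=\frac{\rho}{2m_4}\left[\frac{\dot\theta^2}{c^2}-(\nabla\theta)^2\right]+\psi^\dagger[i\partial_t-\epsilon(-i\nabla)]\psi-\frac{\zeta}{m_H}\,\mathbf j\cdot\nabla\theta+\mathcal L_{\rm contact}+\dots\tag{2.1}$$

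We define

$$\zeta=1+\alpha+\frac{m_H-m_3}{m_4},\qquad d=\frac{m_4}{m_H}\,\zeta^2 .\tag{2.2}$$

### B. Power Counting

For momenta of order $k_F$ and frequencies of order $k_F^2/m_H$, both $\psi$ and $\theta$ have scaling dimension $3/2$. A vertex of dimension $\Delta$ contributes a factor $k_F^{\Delta-5}$ relative to the free Fermi gas. The vertices allowed by symmetry are:

| Vertex | Factor |
|---|---|
| $(\psi^\dagger\psi)^2$ | $k_F$ |
| $\mathbf j\cdot\nabla\theta$ | $k_F^{3/2}$ |
| $\gamma$ term; $\dot\theta^2$; $(\nabla^2\theta)^2$ | $k_F^2$ |
| four fermions with two gradients; $\psi^\dagger\psi(\nabla\theta)^2$ | $k_F^3$ |
| other vertices with phonon legs | $k_F^{7/2}$ or smaller |
| other vertices without phonon legs, including the $r^{-6}$ tail | $k_F^4$ or smaller |

Time derivatives in contact terms have been removed with the equation of motion.

A phonon line that closes on a single vertex only renormalizes constants. Any other diagram with a phonon line costs at least $k_F^3$, and only two vertices $\mathbf j\cdot\nabla\theta$ with nothing else attain this order.

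Loops can also contain phonons of frequency $\omega\sim cq$. For these, time scales like length and $\theta$ has dimension one. Every interaction vertex then costs at least two powers of momentum, and $\psi^\dagger\psi(\partial\theta)^2$ costs three. A two-body diagram of total cost $n$ is of order $k^{n-2}$. Those with a phonon loop have $n\ge6$ and are therefore $O(k^4\ln k)$, as found explicitly for two-phonon exchange [11].

Through relative order $k_F^3\propto x$ we thus need three ingredients:

1. the scattering length, to third order;
2. the $\gamma$ term, to first order;
3. the two-gradient contact terms and one-phonon exchange, to first order.

The only possible cross term is $\gamma a$. It is absent from the energy because the first-order shift in $a$ does not depend on the dispersion.

### C. Scattering Amplitude

Let two atoms of opposite spin scatter from $\mathbf k_1,\mathbf k_2$ to $\mathbf k_1'=\mathbf k_1+\mathbf q$, $\mathbf k_2'=\mathbf k_2-\mathbf q$. Write

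$$\mathbf p_{1,2}=\tfrac12(\mathbf k_{1,2}+\mathbf k'_{1,2})=\tfrac12\mathbf Q\pm\mathbf K .$$

Energy conservation gives $\mathbf K\cdot\mathbf q=0$. The energy transfer is $\omega=\mathbf p_1\cdot\mathbf q/m_H$.

Dropping $\dot\theta^2$ and eliminating $\theta$ from Eq. (2.1) produces the energy density $-d\,\mathbf j_L^2/2\rho m_H$, where $\mathbf j_L$ is the longitudinal part of $\mathbf j$. Its matrix element is $-d\,(\mathbf p_1\cdot\hat{\mathbf q})(\mathbf p_2\cdot\hat{\mathbf q})/\rho m_H$.

The contact terms add a scalar polynomial of second degree in $\mathbf Q,\mathbf K,\mathbf q$. Interchanging the atoms reverses $\mathbf K$ and $\mathbf q$, so only $Q^2$, $K^2$ and $q^2$ can occur. An equivalent basis is

$$\mathbf k_1\cdot\mathbf k_2=\tfrac14Q^2-K^2-\tfrac14q^2,\qquad \mathbf p_1\cdot\mathbf p_2=\tfrac14Q^2-K^2,$$

$$\tfrac12(\mathbf k_1\cdot\mathbf k_1'+\mathbf k_2\cdot\mathbf k_2')=\tfrac14Q^2+K^2-\tfrac14q^2 .$$

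Let $\perp$ denote components perpendicular to $\mathbf q$, so that $\mathbf k_{1\perp}\cdot\mathbf k_{2\perp}=\mathbf p_1\cdot\mathbf p_2-(\mathbf p_1\cdot\hat{\mathbf q})(\mathbf p_2\cdot\hat{\mathbf q})$. The most general tree amplitude $\mathcal A$ is then

$$\rho m_H\mathcal A=4\pi\rho a+d\,\mathbf k_{1\perp}\!\cdot\mathbf k_{2\perp}-g\,\mathbf k_1\!\cdot\mathbf k_2-u\,\mathbf p_1\!\cdot\mathbf p_2+\frac w2(\mathbf k_1\!\cdot\mathbf k_1'+\mathbf k_2\!\cdot\mathbf k_2'),\tag{2.3}$$

with three dimensionless constants $g,u,w$. Through second order in the momenta, the full $T$ matrix differs from $\mathcal A$ only by the replacement $a\to a/(1+ika)$, where $k$ is the relative momentum.

## III. FERMI LIQUID INTERACTIONS

### A. Landau Parameters

The first-order quasiparticle interaction is $f_d-\delta_{\sigma\sigma'}f_x$. We define it at fixed $\mu_4$ and $\mathbf v=0$, so the direct term contains no zero-momentum phonon. Equation (2.3) gives

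$$\rho m_Hf_d=4\pi\rho a+(d-g-u)\,\mathbf k\cdot\mathbf k'+\frac w2(k^2+k'^2),\tag{3.1}$$

$$\rho m_Hf_x=4\pi\rho a+d\,\frac{|\mathbf k\times\mathbf k'|^2}{|\mathbf k-\mathbf k'|^2}-(g-w)\,\mathbf k\cdot\mathbf k'-\frac u4|\mathbf k+\mathbf k'|^2 .\tag{3.2}$$

On the Fermi surface, the coefficients of $d$ and of $-u$ in Eq. (3.2) both equal $k_F^2(1+\cos\vartheta)/2$. We multiply $f^s=f_d-f_x/2$ and $f^a=-f_x/2$ by the density of states $m^*k_F/\pi^2$. The terms to be added to the Landau parameters of a pure contact interaction are

$$\begin{aligned}\Delta F_0^s&=\tfrac34(4w-d+u)\,x,&\quad\Delta F_1^s&=\tfrac34(3d-3u-2g-2w)\,x,\\ \Delta F_0^a&=-\tfrac34(d-u)\,x,&\quad\Delta F_1^a&=-\tfrac34(d-u-2g+2w)\,x .\end{aligned}\tag{3.3}$$

### B. Effective Mass and Osmotic Pressure

The effective mass must be taken from the slope of the spectrum, since its usual relation to $F_1^s$ fails in a mixture [2,5]. We integrate the momentum-dependent part of $2f_d-f_x$ over the Fermi sphere:

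$$\Sigma(k)=\frac{x}{m_H}\left[\frac12\left(w+\frac u4\right)\left(k^2+\frac35k_F^2\right)-d\,k_F^2\,J(k/k_F)\right].\tag{3.4}$$

The exchange integral $J$ is evaluated in Appendix A, with the result $J(1)=1/6$ and $J'(1)=1/12$. The slope $\Sigma'(k_F)$ therefore changes $m^*/m_H$ by $Bx$, where

$$B=\frac d{12}-w-\frac u4 .\tag{3.5}$$

The osmotic pressure obeys $d\Pi=\rho_3\,d\mu_3$. Since $\Sigma(k_F)\propto\rho_3^{5/3}$, it contributes $\frac58\rho_3\Sigma(k_F)$ to $\Pi$. Relative to the free-gas value $\Pi_0=\rho_3k_F^2/5m_H$, this is

$$\frac{25}{8}\left[\frac45\left(w+\frac u4\right)-\frac d6\right]x=-\frac52\left(B+\frac d8\right)x .\tag{3.6}$$

The terms that involve only $y=k_Fa$ are those of a Fermi gas of mass $m_H$ with a contact interaction. For two spin states they are known [9]:

$$\frac{m_H}{m^*}=1-\frac{8(7\ln2-1)}{15\pi^2}y^2-c_my^3,$$

$$\frac E{N_3}=\frac{k_F^2}{2m_H}\left[\frac35+\frac{2y}{3\pi}+\frac{4(11-2\ln2)}{35\pi^2}y^2+c_Ey^3\right].$$

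The universal numbers $c_m\approx0.26$ and $c_E\approx0.019$ follow from Eqs. (32) and (34) of Platter *et al.* The $\gamma$ term adds $-\frac37\gamma k_F^2$ inside the last bracket.

Using $\Pi=\rho_3^2\,\partial(E/N_3)/\partial\rho_3$ and collecting all contributions, we find, up to $O(x^{4/3})$,

$$\frac{m^*}{m_H}=1+2\gamma k_F^2+\frac{8(7\ln2-1)}{15\pi^2}y^2+c_my^3+Bx,\tag{3.7}$$

$$\frac{\Pi}{\Pi_0}=1-\frac{10}7\gamma k_F^2+\frac{5y}{3\pi}+\frac{8(11-2\ln2)}{21\pi^2}y^2+\frac{25}6c_Ey^3-\frac52\left(B+\frac d8\right)x .\tag{3.8}$$

The unknown constants enter both quantities only through $B$. Eliminating it gives our first result:

$$\boxed{\;\frac{m^*}{m_H}+\frac25\frac{\Pi}{\Pi_0}=\frac75+\frac{10}7\gamma k_F^2+h(k_Fa)-\frac{m_4\zeta^2}{8m_H}\,x+O(x^{4/3})\;}\tag{3.9}$$

with

$$h(y)=\frac{2y}{3\pi}+\frac{8(1+3\ln2)}{7\pi^2}y^2+\left(c_m+\tfrac53c_E\right)y^3 .$$

Equation (3.9) holds at any mass ratio. The term in $\zeta^2$ is the entire effect of retardation and backflow at this order.

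## IV. ISOTOPIC SUM RULES

We now use the equality of the potentials in Eq. (1.1). Expanding in the mass difference goes back to Baym [12] and BBP, who estimated $\alpha$ and $a$ in this way. The equal-mass limit is the supersymmetric point of Bose–Fermi mixtures, whose Goldstone mode has been studied in Ref. [13]. We use this limit to determine the momentum dependence of the interaction.

Let $m_H(m_I,m_B)$ be the hydrodynamic mass of one distinguishable atom of mass $m_I$ in a Bose host of mass $m_B$, at pressure $P$. At $m_I=m_B=m_4$, define

$$\eta_3=\lambda\left(\frac{\partial\ln m_H}{\partial\ln m_I}\right)_P,\qquad \eta_4=\lambda\left(\frac{\partial\ln m_H}{\partial\ln m_B}\right)_P .\tag{4.1}$$

With $m_0=m_H(m_4,m_4)$, the physical hydrodynamic mass is $m_H=m_0(1-\eta_3)+O(\lambda^2)$. Since $\alpha=O(\lambda)$, Eq. (2.2) becomes

$$d=\frac{m_H}{m_4}+2(\alpha+\lambda)+O(\lambda^2).\tag{4.2}$$

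### A. Direct Interaction

Consider $N$ distinguishable atoms in a periodic cube of volume $\Omega=L^3$, with

$$H=\sum_i\frac{(-i\nabla_i+\mathbf k_i)^2}{2m_i}+\sum_{i<j}V,\qquad \frac1{m_i}=\frac{1+\lambda_i}{m_4}.$$

At $\mathbf k_i=0$ the ground state is nodeless, unique and translation invariant. It remains nondegenerate for small $\mathbf k_i$. It is therefore symmetric in any group of atoms with equal $(\lambda_i,\mathbf k_i)$, so the Bose statistics of the host is automatic.

The enthalpy at pressure $P$ is a symmetric function of the $N$ pairs $(\lambda_i,\mathbf k_i)$. By cubic symmetry and time reversal,

$$\mathcal H=\mathcal H_0(\lambda_1,\dots,\lambda_N)+\frac12\sum_{ij}M_{ij}(\lambda_1,\dots,\lambda_N)\,\mathbf k_i\cdot\mathbf k_j+O(k^4).\tag{4.3}$$

If only atoms 1 and 2 have nonzero parameters, they are two impurities with momenta $\mathbf k_1,\mathbf k_2$ in a superfluid at rest. Their interaction energy is

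$$\mathcal H(1,2)-\mathcal H(1)-\mathcal H(2)+\mathcal H(\emptyset)=\rho f_d(\mathbf k_1,\mathbf k_2)/N,\tag{4.4}$$

where the arguments list the atoms whose parameters are switched on. Fixing $P$ is equivalent to fixing $\mu_4$ at this order in $1/N$. Iterations of $\mathcal A$ in the box are either of higher order in $1/L$ or at least quadratic in $a$. The latter are $O(\lambda^4)$, as we show first.

*Scattering length.* At zero momenta, the left side of Eq. (4.4) is symmetric in $\lambda_1,\lambda_2$ and vanishes when either does. It thus has the form $\lambda_1\lambda_2[A+A'(\lambda_1+\lambda_2)]+O(\lambda^4)$. For $\lambda_1=\lambda_2=\lambda$, this equals $\lambda^2\,\partial^2\mathcal H_0/\partial\lambda_1\partial\lambda_2$ evaluated at $(\lambda,0,\dots,0)$, up to $O(\lambda^4)$.

At that point all host atoms are equivalent, so

$$(N-1)\frac{\partial}{\partial\lambda_2}=-\frac{\partial}{\partial\ln m_B}.\tag{4.5}$$

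The Hellmann–Feynman theorem gives $\partial\mathcal H_0/\partial\lambda_1=T_3/(1+\lambda)$, where $T_3$ is the kinetic energy of a single ³He impurity. Hence

$$\frac{4\pi\rho a}{m_H}=-\frac{\lambda^2}{1+\lambda}\left(\frac{\partial T_3}{\partial\ln m_B}\right)_P+O(\lambda^4).\tag{4.6}$$

To lowest order, the part of this derivative due to the change in host density is the BBP estimate $-\alpha^2m_4c^2$.

*The constant $w$.* The coefficient of $k_1^2/2$ on the left of Eq. (4.4) is $M_{11}(\lambda,\lambda)-M_{11}(\lambda,0)$, where we display only $\lambda_1$ and $\lambda_2$. To first order this is $\lambda\,\partial M_{11}/\partial\lambda_2$. For a uniform host, $M_{11}=1/m_H(m_I,m_B)$. By Eq. (4.5) the coefficient is therefore $\eta_4/Nm_H$. Comparison with Eq. (3.1) gives

$$w=\eta_4+O(\lambda^2).\tag{4.7}$$

*The combination $d-g-u$.* The shift $\mathbf k_j\to\mathbf k_j+m_j\mathbf v$ changes the energy of a translation-invariant state by $\mathbf v\cdot\sum_j\mathbf k_j+\frac12v^2\sum_jm_j$. Comparing the terms bilinear in $\mathbf k_i$ and $\mathbf v$ in Eq. (4.3), we find

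$$\sum_jM_{ij}m_j=1 .$$

This is the single-atom form of the Galilean constraint on superfluid drag [14]. With only $\lambda_1=\lambda$ nonzero, it gives

$$(N-1)\,M_{12}(\lambda,0)=\frac{1-m_3/m_H}{m_4}.$$

Since $M_{12}$ is symmetric in $\lambda_1$ and $\lambda_2$, we have $M_{12}(\lambda,\lambda)=2M_{12}(\lambda,0)-M_{12}(0,0)+O(\lambda^2)$. The coefficient of $\mathbf k_1\cdot\mathbf k_2$ in Eq. (4.4) then yields, up to $O(\lambda^2)$,

$$d-g-u=\frac{m_H}{m_4}\left[1-\frac{2m_3}{m_H}+\frac{m_4}{m_0}\right]=\frac{m_H}{m_4}-1+2\lambda-\eta_3 .\tag{4.8}$$

### B. Exchange Interaction

We now fix the volume, set all $\mathbf k_i=0$, and start from equal masses. Let $\Phi_1$ be the normalized lowest state of total momentum $k=2\pi/L$ that is symmetric in atoms $2,\dots,N$. It describes atom 1 moving with excitation energy $k^2/2m_0$. Let $\Phi_j$ be obtained from it by interchanging atoms 1 and $j$.

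The sum $\sum_j\Phi_j$ is totally symmetric and has the same energy and momentum. But the lowest state of the pure Bose liquid with this momentum is a phonon, and $ck>k^2/2m_0$ for large $L$. Therefore

$$\sum_{j=1}^N\Phi_j=0 .$$

It follows that, for any operator $O$ symmetric in atoms $2,\dots,N$,

$$\langle\Phi_1|O|\Phi_2\rangle=-\varepsilon\,\langle\Phi_1|O|\Phi_1\rangle,\qquad\varepsilon=\frac1{N-1}.$$

We apply this to $O=1$ and to $O=\hat t_1$, where $\hat t_j=-\nabla_j^2/2m_4$. Write $\tau_j=\langle\Phi_1|\hat t_j|\Phi_1\rangle$. Interchanging atoms 1 and 2 shows that $\langle\Phi_1|\hat t_2|\Phi_2\rangle=-\varepsilon\tau_1$ as well.

The states $\Phi_1\pm\Phi_2$ are the exact singlet and triplet spatial wave functions of two impurities with momenta $\mathbf k$ and $0$. The mass perturbation $\lambda(\hat t_1+\hat t_2)$ does not mix them. Their first-order shifts are

$$\delta E_\pm=\lambda\,\frac{\tau_1+\tau_2\mp2\varepsilon\tau_1}{1\mp\varepsilon},\qquad\frac{\delta E_+-\delta E_-}2=-\frac{\lambda\varepsilon(\tau_1-\tau_2)}{1-\varepsilon^2}.$$

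In the ground state every atom has the same kinetic energy $\tau$. The Hellmann–Feynman theorem, applied to the excitation energy, gives

$$\lambda(\tau_1-\tau)=\frac{\eta_3k^2}{2m_0},\qquad (N-1)(\tau_2-\tau)=O(k^2).$$

For large $N$, half the splitting is thus $-\eta_3k^2/2m_0N$.

In the low-energy theory, $(\mathbf k,0)$ and $(0,\mathbf k)$ are the only two-impurity states with this energy and momentum. Half their splitting is $f_x(\mathbf k,0)/\Omega$. By Eqs. (3.2) and (4.6), this is $-uk^2/4m_HN$ to first order in $\lambda$. Hence

$$u=2\eta_3+O(\lambda^2).\tag{4.9}$$

### C. Low-Energy Theorem

Equations (4.2) and (4.7)–(4.9) give our second result:

$$\boxed{\;g=1+2\alpha-\eta_3,\qquad u=2\eta_3,\qquad w=\eta_4\;}\tag{4.10}$$

with errors $O(\lambda^2)$. Together with Eqs. (2.2) and (4.6), this expresses every constant of the two-body amplitude through properties of one impurity. In particular,

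$$B=\frac{m_H}{12m_4}+\frac{\alpha+\lambda}6-\frac{\eta_3}2-\eta_4+O(\lambda^2).\tag{4.11}$$

For equal masses, whatever the strength of $V$,

$$\rho\mathcal A=\frac{\mathbf k_{1\perp}\cdot\mathbf k_{2\perp}}{m_4}-\frac{\mathbf k_1\cdot\mathbf k_2}{m_H}.\tag{4.12}$$

The second term has the form of Dyson's spin-wave interaction [15]. The first is the kinetic energy of transverse flow. Appendix B gives two independent checks.

## V. APPLICATIONS

### A. Hydrodynamic Effective Mass

Given $\alpha$, $\gamma$ and $a$, Eq. (3.9) determines $m_H$ from $m^*$ and $\Pi$ at a single concentration. We test it on the saturated 6.6% solution at zero pressure.

We take $\Pi\approx2.21$ kPa [16] and $\alpha=0.284$. From Ref. [2] we take $\rho=0.02183$ Å$^{-3}$, $\gamma=0.114$ Å$^2$ and $m_H=2.18\,m_3$. Then $x=0.0648$, $k_F=0.347$ Å$^{-1}$, $\Pi_0=3.47$ kPa and $\zeta=2.17$. For $a$ we use the BBP estimate, $-1.1$ Å, and a value about half as large.

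| $a$ (Å) | $\frac25(1-\Pi/\Pi_0)$ | $\frac{10}7\gamma k_F^2$ | $h$ | $-dx/8$ | $m^*/m_3$ |
|---|---|---|---|---|---|
| −1.1 | 0.146 | 0.020 | −0.045 | −0.023 | 2.39 |
| −0.6 | 0.146 | 0.020 | −0.031 | −0.023 | 2.42 |

The interpolation formula of Ref. [2], which reproduces the measured masses, gives 2.38. (We read the exponent of its third term as $5/3$, as its derivation requires.)

This is only a consistency check, because $x^{4/3}=0.026$ at this concentration. At 1% the remainder is twelve times smaller.

The same data and Eq. (3.8) give $B$ between 0.8 and 1.2, whereas Eq. (4.11) gives $0.24-\eta_3/2-\eta_4$. If $\eta_3$ and $\eta_4$ are positive, as one expects, the omitted orders are not small at $\lambda=0.33$. We therefore do not claim that Eq. (4.10) is quantitative for helium. This limitation does not affect Eq. (3.9), which uses no expansion in $\lambda$.

### B. Comparison with the G0W Theory

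The energy-dependent interaction of Ref. [2] is, with $t=q^2/2m_4$,

$$\tilde V_{\rm eff}=\tilde V_{33}+\frac{2t\,\tilde V_{34}^2}{\omega^2-t^2-2t\tilde V_{44}} .\tag{5.1}$$

At small $q$ its frequency-dependent part is $-(\tilde V_{34}/\tilde V_{44})^2m_4\omega^2/q^2$. Thermodynamic consistency requires $\tilde V_{34}/\tilde V_{44}\to1+\alpha$. Equation (5.1) therefore replaces $\zeta$ by $1+\alpha$ and omits the backflow part of the vertex. For helium at zero pressure, its retardation coefficient $d$ is too small by a factor of 2.9.

For equal masses all three $\tilde V$ coincide, and Eq. (5.1) reduces to $q^2/4m_4-m_4\omega^2/q^2$. With $R=m_H/m_4$ and $w=0$ in both cases, we find:

| | $d$ | $g$ | $u$ | $B$ | $F_0^a/x$ |
|---|---|---|---|---|---|
| exact | $R$ | $1$ | $0$ | $R/12$ | $-3R/4$ |
| Eq. (5.1) | $1/R$ | $R$ | $1/R-R$ | $R/4-1/(6R)$ | $-3R/4$ |

In this limit the G0W interaction gives the exact $F_0^a$, but it overestimates the linear term of the effective mass whenever $R>1$.

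### C. Magnetic Susceptibility

The inverse spin susceptibility, relative to that of a free gas of mass $m_H$, is $(m_H/m^*)(1+F_0^a)$. By Eqs. (3.3) and (3.5), the momentum-dependent interaction adds to it

$$-\left(\frac56d-u-w\right)x=-\left[\frac{5m_H}{6m_4}+\frac53(\alpha+\lambda)-2\eta_3-\eta_4+O(\lambda^2)\right]x .\tag{5.2}$$

### D. Phase Shifts

At zero total momentum, relative momentum $k$ and scattering angle $\vartheta$, Eq. (2.3) reads

$$\rho m_H\mathcal A=4\pi\rho a+\tfrac12k^2\left[(2g-d+u)-(d-u-2w)\cos\vartheta\right].$$

We compare this with $\mathcal A=-(4\pi/m_Hk)\sum_\ell(2\ell+1)\tan\delta_\ell\,P_\ell(\cos\vartheta)$. Through order $k^3$,

$$\tan\delta_0=-ka-\frac{k^3}{8\pi\rho}\left[2(1+\alpha-\lambda)-\frac{m_H}{m_4}+O(\lambda^2)\right],\tag{5.3}$$

$$\tan\delta_1=\frac{k^3}{24\pi\rho}\left[\frac{m_H}{m_4}+2(\alpha+\lambda-\eta_3-\eta_4)+O(\lambda^2)\right].\tag{5.4}$$

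The mass derivatives cancel from the $s$ wave.

For equal masses, the pairing constants $(2/\pi)\tan\delta_\ell(k_F)$ are $3(R-2)x/4$ in the singlet channel and $Rx/4$ in the triplet channel. The $p$ wave is thus attractive for every host. It dominates when $R<3$, with $\ln(T_c/T_F)\simeq-4/(Rx)$ as $x\to0$. The case $R=1$ agrees with the known result for a weakly interacting condensate [17].

## VI. SUMMARY

We have extended the model-free expansion of the effective mass from order $x^{2/3}$ to order $x$, including retardation and backflow. Equation (3.9) replaces a fitted extrapolation to zero concentration by a relation among measurable quantities. Measurements of $m^*$ and $\Pi$ near 1% concentration would be its natural application.

Equations (4.6) and (4.10) reduce the two-impurity problem to the one-impurity problem, to the stated orders in the mass difference. They hold for an arbitrarily strongly correlated host and provide exact tests of approximate many-body theories. A prediction of $B$ for helium without osmotic data would require the terms of order $\lambda^2$, which these sum rules do not determine.

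## APPENDIX A: THE EXCHANGE INTEGRAL

The function in Eq. (3.4) is

$$J(\kappa)=\frac3{8\pi}\int_{|\boldsymbol\kappa'|<1}d^3\kappa'\,\frac{|\boldsymbol\kappa\times\boldsymbol\kappa'|^2}{|\boldsymbol\kappa-\boldsymbol\kappa'|^2}.$$

The integrand is bounded and has an integrable gradient, so $J$ is continuously differentiable.

For $\kappa\le1$, put $\boldsymbol\kappa'=\boldsymbol\kappa-\mathbf q$ and $s=\hat{\boldsymbol\kappa}\cdot\hat{\mathbf q}$. The integrand becomes $\kappa^2(1-s^2)$, and $q$ runs up to $q_m=\kappa s+\sqrt{1-\kappa^2+\kappa^2s^2}$. Thus

$$J(\kappa)=\frac{\kappa^2}4\int_{-1}^1ds\,(1-s^2)\,q_m^3 .$$

At $\kappa=1$ only $s>0$ contributes, with $q_m=2s$ and $\partial_\kappa q_m=(2s^2-1)/s$. Therefore

$$J(1)=2\int_0^1(1-s^2)s^3\,ds=\frac16,$$

$$J'(1)=2J(1)+3\int_0^1s(1-s^2)(2s^2-1)\,ds=\frac13-\frac14=\frac1{12}.$$

## APPENDIX B: TWO CHECKS

*Equal masses, arbitrary coupling.* Two distinguishable impurities are then two spin waves of a $U(3)$ ferromagnetic superfluid; compare Ref. [18]. Its order parameter is a unit vector $z$. With $\mathbf A=\mathrm{Im}\,z^\dagger\nabla z$, symmetry fixes the leading Lagrangian:

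$$\frac{\mathcal L}{\rho}=iz^\dagger\dot z-\frac{A^2}{2m_4}-\frac{|\nabla z|^2-A^2}{2m_H}.$$

Put $z=e^{i\theta}(\sqrt{1-\nu},\chi)$, with $\nu=\chi^\dagger\chi$ and $\mathbf j_\chi=\mathrm{Im}\,\chi^\dagger\nabla\chi$. Then $\mathbf A=\nabla\theta+\mathbf j_\chi$, and eliminating $\theta$ leaves its transverse part $\mathbf j_{\chi\perp}$. The quartic energy density is

$$\rho\left[\frac{j_{\chi\perp}^2}{2m_4}+\frac{(\nabla\nu)^2/4-j_\chi^2}{2m_H}\right].$$

With $\psi=\sqrt\rho\,\chi$ and $q^2/4-\mathbf p_1\cdot\mathbf p_2=-\mathbf k_1\cdot\mathbf k_2$, its matrix element is Eq. (4.12).

*Unequal masses, weak coupling.* In a dilute gas with a common scattering length $b$, the couplings are $2\pi b(1/m_i+1/m_j)$. To leading order in $\rho b^3$ we have $m_H=m_3$, $\alpha=\lambda/2$, $\eta_3=\lambda$ and $\eta_4=0$. Equation (5.1) is exact in this limit and gives

$$\rho\mathcal A=-\frac{\pi b\rho\lambda^2}{m_4}+(1+\alpha)^2\left[\frac{q^2}{4m_4}-\frac{m_4\omega^2}{q^2}\right].$$

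To first order this means $g=1+2\alpha-\lambda$, $u=2\lambda$ and $w=0$, in agreement with Eq. (4.10). The constant term agrees with Eq. (4.6), since $T_3=2\pi b\rho/m_3$ and $\rho\propto m_B^{1/2}$ at fixed pressure.
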